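\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{hidelinks}
\usepackage[skip=7pt plus2pt]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tmr}{tmr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\Var}{Var}
\newcommand\F{\mathbb{F}}
\newcommand\Pp{\mathbb{P}}
\newcommand\M{\mathcal{M}}
\newcommand\cE{\mathcal{E}}
\newcommand\one{\mathbf{1}}

\title{Inverting the dijoin of a random tournament\\ and an arbitrary oriented graph}
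\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverting a set of vertices in an oriented graph reverses every edge inside the set, and $\inv(D)$ is the least number of inversions that make $D$ acyclic. The dijoin $D\to D'$ consists of disjoint copies of $D$ and $D'$ together with all edges from $D$ to $D'$. Behague, Johnston, Morrison and Ogden proved that $\inv(D\to D')\ge\inv(D')+1$ when $\inv(D)=\inv(D')\ge1$. We find the best possible increase, asymptotically, for almost every first factor: almost every $n$-vertex tournament $D$ satisfies
\[\inv(D\to D')\ge \inv(D')+(1-o(1))\sqrt{2n\log_2 n}\]
for all oriented graphs $D'$ simultaneously, and some $D'$ attains this bound. We also show that the worst case of this problem is equivalent to estimating the largest inversion number of an $n$-vertex tournament to second order. Both proofs use a correspondence between decycling matrices and perfect matchings of the coordinates of a self-dual code.
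\end{abstract}

\section{Introduction}

Let $D$ be an oriented graph. To \emph{invert} a set $X\subseteq V(D)$ is to reverse each edge with both ends in $X$. The \emph{inversion number} $\inv(D)$ is the least number of sets whose successive inversion leaves an acyclic oriented graph. This parameter goes back to Belkhechine~\cite{Bel} and to Belkhechine, Bouaziz, Boudabbous and Pouzet~\cite{BBBP}. We write $\inv(n)$ for its maximum over oriented graphs on $n$ vertices. All logarithms are to base $2$.

The \emph{dijoin} $D\to D'$ is obtained from the disjoint union of $D$ and $D'$ by adding an edge from every vertex of $D$ to every vertex of $D'$. Bang-Jensen, Costa Ferreira da Silva and Havet~\cite{BSH} conjectured that $\inv(D\to D')=\inv(D)+\inv(D')$. Counterexamples that save one inversion were found in~\cite{APSSW,AHHKNRV}. In the other direction, Behague, Johnston, Morrison and Ogden~\cite{BJMO} proved that $\inv(D\to D')>\inv(D')$ whenever $\inv(D)=\inv(D')\ge1$. Wang, Yang and Lu~\cite{WYL} and Behague and Gaudart-Wifling~\cite{BG} then settled the cases in which one factor has inversion number at most two. The argument of~\cite{BG} also gives a general lower bound, but it exceeds the trivial one by at most two.

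Recently, Behague and Cromwell~\cite{BC} and Williams~\cite{Wil} showed that additivity can fail almost completely. They constructed dependent random tournaments $D,D'$ on $n$ vertices with $\inv(D\to D')\le\inv(D')+O(\sqrt{n\log n})$, although $\inv(D)=(1-o(1))n$. This leaves the following question.

\begin{question}\label{q:main}
Given $D$, how small can $\inv(D\to D')-\inv(D')$ be?
\end{question}

We answer this asymptotically for almost every tournament $D$. Let $m_n=1\cdot3\cdots(2n+1)$ be the number of perfect matchings on $2n+2$ points, and put
\[\kappa_n=\sqrt{2\log m_n}=(1+o(1))\sqrt{2n\log n}.\]

\begin{restatable}{theorem}{main}\label{thm:main}
Let $D$ be a uniformly random tournament on $n$ vertices. With probability $1-o(1)$, both of the following hold.
\begin{enumerate}
\item Every oriented graph $D'$ satisfies $\inv(D\to D')\ge\inv(D')+\kappa_n-O(n^{1/4}\log n)$.
\item There is a tournament $D'$ on $n$ vertices such that $\inv(D\to D')\le\inv(D')+\kappa_n+1$ and $|\inv(D')-\inv(D)|=O(n^{1/4}\log n)$.
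\end{enumerate}
\end{restatable}

The implied constants are absolute. The main point is the first part, in which $D'$ may be chosen after $D$ and may have any number of vertices. The second part uses the construction of~\cite{BC}, which is therefore asymptotically optimal for a typical first factor. Reversing all edges gives the same statement for $D'\to D$.

Our second result concerns the worst case. Define
\[e(k)=\min\big\{\inv(D_1\to D_2)-\max\{\inv(D_1),\inv(D_2)\}:\ \inv(D_1),\inv(D_2)\ge k\big\},\]
and let $\delta(n)=n-\inv(n)$. Estimating $\delta(n)$ is the main extremal problem on inversions. Alon, Powierski, Savery, Scott and Wilmer~\cite{APSSW} proved that
\begin{equation}\label{eq:known}
\log(n+1)\le\delta(n)\le\sqrt{2n\log n}
\end{equation}
for large $n$, and similar bounds appear in~\cite{AHHKNRV}. We show that $e$ and $\delta$ determine each other up to a constant factor in the argument.

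\begin{restatable}{theorem}{worst}\label{thm:worst}
For all sufficiently large $k$, we have $\delta(k)-2\le e(k)\le\delta(3k)+1$.
\end{restatable}

In particular, for each $c>0$ we have $e(k)=\Omega(k^c)$ if and only if $\delta(n)=\Omega(n^c)$, and $e(k)=\Theta(\sqrt{k\log k})$ if and only if $\delta(n)=\Theta(\sqrt{n\log n})$. We do not determine the order of $e(k)$. The sharp bound in Theorem~\ref{thm:main} is proved for almost all tournaments, and not for all of them.

Both proofs use the tournament minimum rank of~\cite{BJMO}. Behague and Gaudart-Wifling~\cite{BG} proposed removing the first factor from a decycling matrix by taking a Schur complement, and noted that the result need not be a decycling matrix. We measure how much rank can nevertheless be saved, in terms of a self-dual code attached to the first factor alone. This is what makes our bound uniform in $D'$.

After some preliminaries in Section~\ref{sec:prelim}, we develop the connection with codes in Section~\ref{sec:codes}. Theorems~\ref{thm:main} and~\ref{thm:worst} are proved in Sections~\ref{sec:main} and~\ref{sec:worst}, and Section~\ref{sec:open} contains some open problems.

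\section{Preliminaries}\label{sec:prelim}

The inversion number does not increase on passing to a subgraph, and is unchanged when all edges are reversed. By~\cite[Proposition~2.2]{BJMO}, every oriented graph is contained in a tournament with the same vertex set and the same inversion number. Applying this to a dijoin gives the following.

\begin{observation}\label{obs:extend}
For all oriented graphs $D_1,D_2$ there are tournaments $T_1\supseteq D_1$ and $T_2\supseteq D_2$, on the same vertex sets, with $\inv(T_1\to T_2)=\inv(D_1\to D_2)$.
\end{observation}

One inversion turns any chosen vertex into a sink, so $\inv(n-1)\le\inv(n)\le\inv(n-1)+1$. We record this in terms of $\delta$.

\begin{observation}\label{obs:delta}
For $n\ge2$, we have $\delta(n-1)\le\delta(n)\le\delta(n-1)+1$.
\end{observation}

All matrices are over $\F_2$, and $\nul(A)$ denotes the nullity of $A$. A \emph{decycling matrix} for a tournament $D$ is a symmetric matrix $A$, indexed by $V(D)$, such that reversing the edges $uv$ with $A_{uv}=1$ makes $D$ transitive. Its diagonal is unrestricted. The \emph{tournament minimum rank} $\tmr(D)$ is the least rank of such a matrix.

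\begin{lemma}[{\cite[Corollary~3.2]{BJMO}}]\label{lem:tmr}
Every tournament $D$ satisfies $\tmr(D)\le\inv(D)\le\tmr(D)+1$.
\end{lemma}

For a symmetric $n\times n$ matrix $A$, let $T(A)$ be the tournament on $[n]$ in which, for $i<j$, the edge goes from $i$ to $j$ exactly when $A_{ij}=0$. Let $\cE_n$ be the set of decycling matrices of the transitive tournament $T(0)$. A matrix $E\in\cE_n$ is specified by its diagonal and a linear order $\prec$ on $[n]$: for $i\ne j$, we have $E_{ij}=1$ exactly when $\prec$ and $<$ disagree on $\{i,j\}$. Thus $|\cE_n|=2^nn!$, and the decycling matrices of $T(A)$ are the matrices $A+E$ with $E\in\cE_n$.

Finally, we use three standard facts from linear algebra.
\begin{enumerate}
\item[(F1)] A symmetric matrix of rank $r$ has an invertible principal $r\times r$ submatrix $Q$, and is equal to $\Phi^TQ\Phi$ for some matrix $\Phi$.
\item[(F2)] Any square matrix can be made invertible by altering its diagonal. (Choose the diagonal entries in turn so that each leading principal minor is $1$.)
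\item[(F3)] If $XY$ and $YX$ are both defined, then $\nul(I+XY)=\nul(I+YX)$.
\end{enumerate}

\section{Self-dual codes and tournament minimum rank}\label{sec:codes}

In this section we express the rank that can be saved in a dijoin as a parameter of a code and a matching. The dictionary is in the spirit of the Cohn--Lempel formula~\cite{CL} and of Bouchet's isotropic systems~\cite{Bou}, but we prove what we need directly.

\subsection{Background on self-dual codes}

Let $\Omega=\{0,1,\dots,2n+1\}$. A \emph{self-dual code} is a subspace $C\le\F_2^\Omega$ with $C=C^\perp$ under the usual dot product. It has dimension $n+1$ and contains the all-ones vector $\one$. The even-weight vectors modulo $\one$ form a symplectic space of dimension $2n$, and the self-dual codes correspond to its \emph{Lagrangians}, that is, its $n$-dimensional totally isotropic subspaces. For self-dual codes $C$ and $C'$, let
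\[\lambda(C,C')=\dim(C\cap C')-1\]
be the dimension of the intersection of the corresponding Lagrangians.

A \emph{matching} always means a perfect matching of $\Omega$. We identify a matching $M$ with the self-dual code of vectors that are constant on each of its pairs. For matchings $M$ and $M'$, the union $M\cup M'$ consists of $\lambda(M,M')+1$ alternating cycles, where a common pair counts as a cycle. We call $M$ a \emph{tour} of $M'$ if $\lambda(M,M')=0$. Every matching has $2^nn!$ tours.

Our key parameter measures how much closer a matching can be to $C$ than to a given matching $R$. Define
\[\gamma(C,R)=\max_M\big(\lambda(C,M)-\lambda(R,M)\big),\]
where $M$ ranges over all matchings. A \emph{switch} replaces two pairs $ab,cd$ of a matching by $ac,bd$.

\begin{lemma}\label{lem:tour}
The parameter $\gamma(C,R)$ is the maximum of $\lambda(C,M)$ over all tours $M$ of $R$.
\end{lemma}

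\begin{proof}
Suppose that $\lambda(R,M)>0$. Switch two pairs of $M$ lying in different cycles of $M\cup R$, obtaining $M'$. The two cycles merge, so $\lambda(R,M')=\lambda(R,M)-1$. The code $M\cap M'$ has codimension one in $M$, so $\lambda(C,M')\ge\lambda(C,M)-1$. Repeating this, we reach a tour without decreasing $\lambda(C,M)-\lambda(R,M)$.
\end{proof}

We also need two counting estimates. Let $p_n(j)$ be the probability that $\lambda(C,M)=j$, where $M$ is fixed and $C$ is a uniformly random self-dual code. Let $\pi_m(j)$ be the probability that a uniformly random symmetric $m\times m$ matrix has nullity $j$. Put
\[\pi(j)=2^{-j(j+1)/2}\prod_{i=1}^j(1-2^{-i})^{-1}\prod_{i\ge1}(1+2^{-i})^{-1}=\Theta\big(2^{-j(j+1)/2}\big).\]

\begin{lemma}\label{lem:count}
Uniformly for $0\le j\le m$, both $p_m(j)$ and $\pi_m(j)$ are equal to $\pi(j)(1+O(2^{j-m}))$.
\end{lemma}

\begin{proof}
A symplectic space of dimension $2m$ has $\prod_{i=1}^m(2^i+1)$ Lagrangians (see~\cite[Chapter~19]{MS}). Those meeting a fixed Lagrangian trivially are the graphs of the $2^{m(m+1)/2}$ symmetric matrices. Of these matrices, a proportion $\prod_{i\le m,\ i\text{ odd}}(1-2^{-i})$ are invertible~\cite{Mac}. The number of $j$-dimensional subspaces of $\F_2^m$ is
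\[G=2^{j(m-j)}\prod_{i=m-j+1}^m(1-2^{-i})\prod_{i=1}^j(1-2^{-i})^{-1}.\]
Choosing the intersection, or the kernel, first and then passing to the quotient gives
\[p_m(j)=\frac{G\,2^{(m-j)(m-j+1)/2}}{\prod_{i=1}^m(2^i+1)},\qquad
\pi_m(j)=\frac{G\,2^{(m-j)(m-j+1)/2}}{2^{m(m+1)/2}}\prod_{\substack{i\le m-j\\ i\text{ odd}}}(1-2^{-i}).\]
The result follows from Euler's identity $\prod_{i\text{ odd}}(1-2^{-i})=\prod_{i\ge1}(1+2^{-i})^{-1}$.
\end{proof}

\subsection{The code of a tournament}

For $x,y\in\F_2^n$ and $a\in\F_2$, define $w=w(x,y,a)\in\F_2^\Omega$ by
\[w_0=a,\qquad w_{2i-1}=a+\sum_{j<i}x_j+y_i,\qquad w_{2i}=w_{2i-1}+x_i,\qquad w_{2n+1}=a+\sum_{j=1}^nx_j,\]
where $i\in[n]$. This is a linear bijection onto the even-weight vectors, and $w(0,0,1)=\one$. Expanding the dot product gives
\begin{equation}\label{eq:form}
w(x,y,a)\cdot w(x',y',a')=x\cdot y'+y\cdot x'.
\end{equation}
Indeed, we may take $a=a'=0$. The coordinates $1,\dots,2n$ then contribute the right-hand side plus $(\sum_jx_j)(\sum_jx'_j)$, and the last coordinate cancels this product.

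Two matchings play a special role:
\[B=\{\{1,2\},\{3,4\},\dots,\{2n+1,0\}\},\qquad N=\{\{0,1\},\{2,3\},\dots,\{2n,2n+1\}\}.\]
As codes, $B$ consists of the words with $x=0$, and $N$ of those with $y=0$. For a symmetric $n\times n$ matrix $A$, let
\[C(A)=\{w(x,Ax,a):x\in\F_2^n,\ a\in\F_2\}.\]
By~\eqref{eq:form}, the map $A\mapsto C(A)$ is a bijection from the symmetric matrices to the self-dual codes $C$ with $\lambda(C,B)=0$. Moreover, $C(0)=N$ and
\begin{equation}\label{eq:null}
\lambda(C(A),C(A'))=\nul(A+A').
\end{equation}

The next lemma shows that changing the decycling matrix only permutes the coordinates of the code.

\begin{lemma}\label{lem:reorder}
The tours of $B$ are exactly the codes $C(E)$ with $E\in\cE_n$. Moreover, let $A$ be symmetric, let $E\in\cE_n$ have order $\prec$, and let $A'$ be $A+E$ with its rows and columns listed in the order $\prec$. Then some permutation of $\Omega$ maps $C(A)$ to $C(A')$ and $C(E)$ to $N$.
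\end{lemma}

\begin{proof}
Define the \emph{entrance} of $i\in[n]$ to be $2i-1$ if $E_{ii}=0$, and $2i$ otherwise. The other of these two coordinates is the \emph{exit} of $i$. Since
\[\sum_{j<i}x_j=\sum_{j\prec i}x_j+(Ex)_i+E_{ii}x_i,\]
the value of $w(x,y,a)$ at the entrance of $i$ is $a+\sum_{j\prec i}x_j+(y+Ex)_i$. Its value at the exit differs from this by $x_i$.

Consider the permutation that fixes $0$ and $2n+1$, and sends the entrance and exit of the $h$th element of $\prec$ to $2h-1$ and $2h$. It preserves $B$. It maps $w(x,y,a)$ to $w(x',y',a)$, where $x'$ and $y'$ are $x$ and $y+Ex$ listed in the order $\prec$. Hence it maps $C(A)$ to $C(A')$ and $C(E)$ to $N$. As $N$ is a tour of $B$, so is $C(E)$. This gives $2^nn!$ distinct tours, which is all of them.
\end{proof}

Combining this with Lemma~\ref{lem:tour} and~\eqref{eq:null} gives a formula for the tournament minimum rank.

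\begin{corollary}\label{cor:tmr}
For every symmetric $n\times n$ matrix $A$, we have $\tmr(T(A))=n-\gamma(C(A),B)$.
\end{corollary}

For dijoins, the relevant quantity is $\gamma(C(A),N)$. Let $L$ be the $n\times n$ matrix with ones on and below the diagonal and zeros above it. Put $\widehat A=L^{-1}A(L^{-1})^T$ and, when $A$ is invertible, $A^*=\widehat A^{-1}=L^TA^{-1}L$.

\begin{lemma}\label{lem:shift}
For every symmetric $n\times n$ matrix $A$,
\[\gamma(C(A),N)=\max_{E\in\cE_n}\nul(I+E\widehat A).\]
In particular, if $A$ is invertible, then $\gamma(C(A),N)=n-\tmr(T(A^*))$.
\end{lemma}

\begin{proof}
Apply the cyclic shift $j\mapsto j+1$ to $\Omega$, which exchanges $B$ and $N$. Given $x,y,a$, put $z=L^{-1}y$, $\xi=L^Tx$ and $b=a+\sum_jx_j$. Then $y_i=\sum_{j\le i}z_j$ and $a+\sum_{j<i}x_j=b+\xi_i$. The shift of $w(x,y,a)$ therefore has the values
\[b,\qquad b+\sum_{j<i}z_j+\xi_i,\qquad b+\sum_{j\le i}z_j+\xi_i,\qquad b+\sum_{j=1}^nz_j\]
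at the coordinates $0$, $2i-1$, $2i$ and $2n+1$, respectively. That is, it equals $w(z,\xi,b)$.

It follows that the shift of $C(A)$ is $\{w(\widehat A\xi,\xi,b):\xi\in\F_2^n,\ b\in\F_2\}$. Such a word lies in $C(E)$ exactly when $\xi=E\widehat A\xi$. The first statement now follows from Lemmas~\ref{lem:tour} and~\ref{lem:reorder}. The second holds because $I+E\widehat A=(A^*+E)\widehat A$.
\end{proof}

\subsection{Removing a factor from a dijoin}

We can now give the lower bound on which both theorems rest. Note that the saving depends only on the block belonging to the first factor.

\begin{proposition}\label{prop:lower}
Let $D$ and $D'$ be tournaments, and let $H$ be a decycling matrix for $D\to D'$. Let $A$ be the block of $H$ indexed by $V(D)$, with the vertices listed in the order of the resulting transitive tournament. Then
\[\tmr(D')\le\rank(H)-\gamma(C(A),N).\]
\end{proposition}

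\begin{proof}
Let $u_1,\dots,u_n$ be the vertices of $D$ in this order. They divide $V(D')$ into consecutive intervals $I_1,\dots,I_{n+1}$, possibly empty, so that the resulting order is $I_1,u_1,I_2,\dots,u_n,I_{n+1}$. Let $J$ be the matrix whose rows are the indicator vectors of $I_1,\dots,I_n$. An edge from $u_i$ to $v\in V(D')$ is reversed exactly when $v\in I_1\cup\dots\cup I_i$. Hence
\[H=\begin{bmatrix}A&LJ\\ J^TL^T&A'\end{bmatrix},\]
where $A'$ is a decycling matrix for $D'$.

Let $E\in\cE_n$. Adding $J^TEJ$ to $A'$ rearranges the intervals $I_1,\dots,I_n$ according to the order of $E$, and reverses the order within $I_i$ whenever $E_{ii}=1$. Thus $A'+J^TEJ$ is also a decycling matrix for $D'$.

It remains to bound its rank. Let $r=\rank(H)$. By (F1), we may write $H=\Phi^TQ\Phi$, where $Q$ is a symmetric $r\times r$ matrix. Split $\Phi=[\Phi_1\ \Phi_2]$ according to the two factors, and put $U=\Phi_1(L^{-1})^T$. Then
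\[U^TQU=\widehat A,\qquad U^TQ\Phi_2=J,\qquad \Phi_2^TQ\Phi_2=A'.\]
Consequently,
\[A'+J^TEJ=\Phi_2^TQ\,(I+UEU^TQ)\,\Phi_2.\]
By (F3), the $r\times r$ matrix $I+UEU^TQ$ has the same nullity as $I+EU^TQU=I+E\widehat A$. So $\tmr(D')\le r-\nul(I+E\widehat A)$ for every $E\in\cE_n$, and Lemma~\ref{lem:shift} completes the proof.
\end{proof}

When $A$ is invertible, this bound is attained by the construction of Behague and Cromwell. We include the short verification.

\begin{proposition}[Behague and Cromwell~\cite{BC}]\label{prop:upper}
If $A$ is an invertible symmetric $n\times n$ matrix, then $\tmr(T(A)\to T(A^*))\le n$.
\end{proposition}

\begin{proof}
Write $u_1,\dots,u_n$ and $v_1,\dots,v_n$ for the vertices of the two factors. The matrix
\[\begin{bmatrix}A&L\\ L^T&L^TA^{-1}L\end{bmatrix}\]
has rank $n$, and it produces the transitive tournament with order $v_1,u_1,v_2,u_2,\dots,v_n,u_n$.
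\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section we show that, for a random code $C$, the parameter $\gamma(C,R)$ is almost independent of $R$. This gives our main theorem, which we recall here.

\main*

The precise statement about codes is as follows.

\begin{lemma}\label{lem:random}
Let $C$ be a uniformly random self-dual code on $\Omega$. With probability $1-o(1)$, every matching $R$ satisfies
\[\kappa_n-O(n^{1/4}\log n)\le\gamma(C,R)\le\kappa_n.\]
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D=T(A)$, where $A$ is a uniformly random symmetric matrix. Then $C(A)$ is a uniformly random self-dual code conditioned on $\lambda(C,B)=0$. This event has probability $p_n(0)\ge\pi(0)>0$, so the conclusion of Lemma~\ref{lem:random} holds for $C(A)$ with probability $1-o(1)$. Assume that it does. By Lemma~\ref{lem:reorder}, every decycling matrix $A'$ of $D$, listed in the order that it produces, then satisfies
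\begin{equation}\label{eq:all}
\kappa_n-O(n^{1/4}\log n)\le\gamma(C(A'),N)\le\kappa_n.
\end{equation}

Let $D'$ be any oriented graph. By Observation~\ref{obs:extend}, there is a tournament $T'\supseteq D'$ with $\inv(D\to T')=\inv(D\to D')$. Apply Proposition~\ref{prop:lower} to a decycling matrix of minimum rank for $D\to T'$. Together with~\eqref{eq:all} and Lemma~\ref{lem:tmr}, this gives
\[\inv(D\to D')\ge\tmr(D\to T')\ge\tmr(T')+\kappa_n-O(n^{1/4}\log n).\]
Since $\tmr(T')\ge\inv(D')-1$, the first part follows.

For the second part, use (F2) to alter the diagonal of $A$ and obtain an invertible matrix $A'$ with $T(A')=D$. Let $D'=T((A')^*)$. By Lemma~\ref{lem:shift} and~\eqref{eq:all},
\[n-\kappa_n\le\tmr(D')\le n-\kappa_n+O(n^{1/4}\log n).\]
The same bounds hold for $\tmr(D)$ by Corollary~\ref{cor:tmr}, so $|\inv(D')-\inv(D)|=O(n^{1/4}\log n)$. Finally, Proposition~\ref{prop:upper} gives $\inv(D\to D')\le n+1\le\inv(D')+\kappa_n+1$.
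\end{proof}

We prove Lemma~\ref{lem:random} by the second moment method. (A related square-root phenomenon for vertex-minors of random graphs appears in~\cite{AFFMP}.) There are $m_n$ choices of $R$, which is too many for Chebyshev's inequality and a union bound. Instead, we show that the matchings with large $\lambda(C,M)$ are so evenly spread that no $R$ forms many cycles with all of them. We need the following estimate on correlations.

\begin{lemma}\label{lem:pair}
Let $d\ge1$, and let $M,M'$ be matchings with $\lambda(M,M')=n-r$, where $r\ge3d$. For a uniformly random self-dual code $C$,
\[\Pp\big(\lambda(C,M)=\lambda(C,M')=d\big)\le p_n(d)^2\big(1+O(2^{2d-r})\big).\]
\end{lemma}

\begin{proof}
Regard $C$, $M$ and $M'$ as Lagrangians, and condition on $\dim(C\cap M)=d$. Then $U=C\cap M$ is a uniformly random $d$-dimensional subspace of $M$. Given $U$, the quotient $C/U$ is uniform among the Lagrangians of $U^\perp/U$ that meet $M/U$ trivially.

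Let $i=\dim(U\cap M')$, and let $M''=((M'\cap U^\perp)+U)/U$. This is a Lagrangian of $U^\perp/U$. The natural map from $C\cap M'$ to $(C/U)\cap M''$ is surjective with kernel $U\cap M'$, so
\[\dim(C\cap M')=i+\dim\big((C/U)\cap M''\big).\]
Also, $M''\cap(M/U)=((M\cap M')+U)/U$ has dimension $n-r-i$.

Put $m=r-d+i$. Choose a symplectic basis $e_1,\dots,e_{n-d},f_1,\dots,f_{n-d}$ of $U^\perp/U$ such that $M/U$ is spanned by the $f_j$, and $M''$ by $e_1,\dots,e_m,f_{m+1},\dots,f_{n-d}$. In this basis, $C/U$ is the graph of a uniformly random symmetric matrix. The dimension of $(C/U)\cap M''$ is the nullity of the leading $m\times m$ block of this matrix. Hence
\[\Pp\big(\dim(C\cap M')=d\mid U\big)=\pi_{r-d+i}(d-i).\]
By Lemma~\ref{lem:count}, this is $\pi(d)(1+O(2^{2d-r}))$ when $i=0$, and $O(2^{id}\pi(d))$ when $i\ge1$.

The subspace $M\cap M'$ has codimension $r$ in $M$. It therefore contains a uniformly random linearly independent $i$-tuple in $M$ with probability at most $2^{-ir}$. There are at most $2^{id}$ such tuples in $U$, so $\Pp(\dim(U\cap M')\ge i)\le2^{i(d-r)}$. Averaging over $U$ gives
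\[\Pp\big(\lambda(C,M')=d\mid\lambda(C,M)=d\big)\le\pi(d)\Big(1+O(2^{2d-r})+O\Big(\sum_{i\ge1}2^{i(2d-r)}\Big)\Big).\]
The sum is $O(2^{2d-r})$, and $p_n(d)=\pi(d)(1+O(2^{d-n}))$, so the result follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
We assume throughout that $n$ is large. By Lemma~\ref{lem:count}, the expected number of matchings $M$ with $\lambda(C,M)\ge\kappa_n$ is
\[O\big(m_n2^{-\kappa_n(\kappa_n+1)/2}\big)=O(2^{-\kappa_n/2})=o(1).\]
This proves the upper bound.

For the lower bound, set
\[\ell=\lceil n^{3/4}\rceil,\qquad d=\lfloor\kappa_n-n^{1/4}\log n\rfloor,\qquad p=p_n(d).\]
Call a matching $M$ \emph{good} if $\lambda(C,M)=d$. For a set $P$ of disjoint pairs in $\Omega$, let $\M_P$ be the set of matchings containing $P$. Let $Z_P$ be the number of good matchings in $\M_P$, and let $\mu_P=p|\M_P|$ be its expectation.

\begin{claim}\label{cl:spread}
With probability $1-o(1)$, every $P$ with $|P|\le\ell$ satisfies $\mu_P/2\le Z_P\le3\mu_P/2$.
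\end{claim}

\begin{proof}
We first count the matchings near a given matching $M$. If $M'\ne M$, choose a pair of $M$ that is not in $M'$, and perform the switch in $M'$ that creates it. This increases $\lambda(M,M')$ by one. So if $\lambda(M,M')\ge n-r$, then $M'$ is obtained from $M$ by at most $r$ switches. Each matching admits $n(n+1)$ switches, and hence there are at most $(2n)^{2r}$ such $M'$.

Fix $P$ with $|P|\le\ell$. Expand $\Var Z_P$ as a sum over $M,M'\in\M_P$, and group the terms according to $r=n-\lambda(M,M')$. If $r<3d$, the covariance is at most $p$. By Lemma~\ref{lem:pair}, it is at most $O(p^2)$ if $3d\le r\le n/4$, and at most $O(2^{2d-n/4}p^2)$ if $r>n/4$. Therefore
\begin{equation}\label{eq:var}
\frac{\Var Z_P}{\mu_P^2}\le\frac{(2n)^{6d}}{\mu_P}+O\bigg(\frac{(2n)^{n/2}}{|\M_P|}\bigg)+O(2^{2d-n/4}).
\end{equation}

We have $|\M_P|\ge m_n(2n+1)^{-\ell}$ and $\log m_n=(1+o(1))n\log n$. Thus the last two terms in~\eqref{eq:var} are $O(2^{-n/5})$. By Lemma~\ref{lem:count},
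\[\log\mu_P\ge\frac{\kappa_n^2-d(d+1)}2-\ell\log(2n+1)-O(1)\ge(\sqrt2-o(1))\,n^{3/4}(\log n)^{3/2}.\]
Since $6d\log(2n)=O(n^{1/2}(\log n)^{3/2})$, the right-hand side of~\eqref{eq:var} is at most $2^{-n^{3/4}(\log n)^{3/2}}$. There are at most $(2n+2)^{2\ell}=2^{O(n^{3/4}\log n)}$ choices of $P$, so the claim follows from Chebyshev's inequality and a union bound.
\end{proof}

Now fix a code $C$ satisfying Claim~\ref{cl:spread}, and let $R$ be any matching. Choose $M$ uniformly from the good matchings, and $M_0$ uniformly from all matchings. For every $P$ with $|P|\le\ell$,
\begin{equation}\label{eq:spread}
\Pp(P\subseteq M)=\frac{Z_P}{Z_\emptyset}\le\frac{3|\M_P|}{m_n}=3\,\Pp(P\subseteq M_0).
\end{equation}

Call a cycle of $M\cup R$ \emph{short} if it uses at most $\ell$ pairs of $M$. The short cycles correspond to the sets $P\subseteq M$ with $|P|\le\ell$ that form an alternating cycle with pairs of $R$. Summing~\eqref{eq:spread} over all possible such sets, the expected number of short cycles is at most three times the expected number of cycles of $M_0\cup R$.

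To compute the latter, expose $M_0$ one pair at a time. When $2i$ points remain unmatched, the next pair closes a cycle with probability $1/(2i-1)$. So $M_0\cup R$ has $\sum_{i=1}^{n+1}1/(2i-1)=O(\log n)$ cycles in expectation.

Finally, $M\cup R$ has at most $(n+1)/\ell=O(n^{1/4})$ cycles that are not short. Hence some good matching $M$ has $\lambda(R,M)=O(n^{1/4})$, and
\[\gamma(C,R)\ge d-O(n^{1/4})=\kappa_n-O(n^{1/4}\log n).\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:worst}}\label{sec:worst}

We now apply the results of Section~\ref{sec:codes} to arbitrary factors.

\worst*

\begin{proof}
For the lower bound, let $D_1$ and $D_2$ have inversion number at least $k$. Reversing all edges if necessary, we may assume that $\inv(D_2)\ge\inv(D_1)$. Take tournaments $T_1$ and $T_2$ as in Observation~\ref{obs:extend}, and a decycling matrix $H$ of minimum rank for $T_1\to T_2$.

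The block of $H$ indexed by $V(T_1)$ has some rank $m\ge\tmr(T_1)\ge k-1$. By (F1), it has an invertible principal $m\times m$ submatrix $A$, which we list in the order produced by $H$. Delete the other vertices of $T_1$. This does not increase the rank of $H$, so Proposition~\ref{prop:lower} and Lemma~\ref{lem:shift} give
\[\rank(H)-\tmr(T_2)\ge\gamma(C(A),N)=m-\tmr(T(A^*))\ge\delta(m).\]
By Observation~\ref{obs:delta}, we have $\delta(m)\ge\delta(k)-1$. Hence, by Lemma~\ref{lem:tmr},
\[\inv(D_1\to D_2)\ge\rank(H)\ge\tmr(T_2)+\delta(k)-1\ge\inv(D_2)+\delta(k)-2.\]

For the upper bound, let $n=3k$, so that $\inv(n)\ge2k$ by~\eqref{eq:known}. Choose an $n$-vertex tournament $D_2$ with $\inv(D_2)=\inv(n)$. By (F2), we can write $D_2=T(A_2)$ with $A_2$ invertible. Put $A=LA_2^{-1}L^T$ and $D_1=T(A)$. Then $A^*=A_2$, so Proposition~\ref{prop:upper} gives
\[\inv(D_1\to D_2)\le n+1=\inv(D_2)+\delta(n)+1.\]

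It remains to check that $\inv(D_1)\ge k$. Let $C=C(A)$. By Corollary~\ref{cor:tmr} and Lemma~\ref{lem:tour}, some matching $M$ satisfies $\lambda(C,M)=n-\tmr(D_1)$. Since $A$ is invertible, we have $\lambda(C,N)=0$. Thus, modulo $\one$, the subspaces $C\cap M$ and $N\cap M$ of $M$ meet trivially, and so $\lambda(N,M)\le\tmr(D_1)$. By Lemma~\ref{lem:shift},
\[n-\tmr(D_2)=\gamma(C,N)\ge\lambda(C,M)-\lambda(N,M)\ge n-2\tmr(D_1).\]
Therefore $2\tmr(D_1)\ge\tmr(D_2)\ge2k-1$, which gives $\inv(D_1)\ge k$.
\end{proof}

\section{Open problems}\label{sec:open}

The main remaining problem is whether some tournaments behave worse than random ones in Question~\ref{q:main}. We expect that, up to a constant factor, they do not.

\begin{conjecture}\label{conj:worst}
We have $e(k)=\Theta(\sqrt{k\log k})$. Equivalently, $\inv(n)=n-\Theta(\sqrt{n\log n})$.
\end{conjecture}

The two statements are equivalent by Theorem~\ref{thm:worst}. In view of Corollary~\ref{cor:tmr}, a natural first step is the following question about codes, which ignores the restriction to tours.

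\begin{question}
Does every binary self-dual code of length $2n$ have a subcode of dimension $\Omega(\sqrt n)$ whose generator matrix contains each column an even number of times?
\end{question}

The error term in Theorem~\ref{thm:main} comes from our crude treatment of the long cycles in $M\cup R$, and we doubt that it is needed.

\begin{question}
Is $\min_{D'}\big(\inv(D\to D')-\inv(D')\big)=\kappa_n+O(1)$ for almost every $n$-vertex tournament $D$?
\end{question}

\end{document}
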